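\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A pathwise proof of the LDP for SGWE]{A Pathwise Proof of Large Deviations for the $(1+1)$-dimensional Stochastic Geometric Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation principle of Brze\'zniak, Go{\l}dys, Ondrej\'at and Rana for stochastic wave maps from the real line into a compact Riemannian manifold. We show that the solution is a continuous function of the path of the Wiener process, in the local Sobolev topology in which the principle is stated. The result then follows from Schilder's theorem and the contraction principle. Existence and uniqueness, for both the stochastic equation and the skeleton equation, come out of the same argument.
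\end{abstract}

\maketitle

\noindent{\it Key words and phrases:} Large deviations, stochastic wave maps, method of characteristics, contraction principle.\\
{\it 2020 Mathematics Subject Classification:} 60H15, 60F10, 35L71, 58J45.

\tableofcontents

\section{Introduction}

The stochastic geometric wave equation (SGWE) describes a wave map driven by a random force tangent to the target manifold. Let $M$ be a compact Riemannian manifold, isometrically embedded in $\R^n$, with second fundamental form $A$. This paper concerns the small noise asymptotics of the $M$-valued solutions of
\begin{equation}\label{SGWE}
\partial_{tt}u^\varepsilon=\partial_{xx}u^\varepsilon+A_{u^\varepsilon}(\partial_tu^\varepsilon,\partial_tu^\varepsilon)-A_{u^\varepsilon}(\partial_xu^\varepsilon,\partial_xu^\varepsilon)+\sqrt\varepsilon\,Y(u^\varepsilon)\dot W,
\end{equation}
where $Y$ is a smooth vector field on $M$ and $W$ is a spatially homogeneous Wiener process on $\R$.

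\par\medskip\noindent
Global strong solutions were constructed by Brze\'zniak and Ondrej\'at \cite{BO}. The large deviation principle (LDP) for $(u^\varepsilon,\partial_tu^\varepsilon)$ in $\cC([0,T];H^2_\loc\times H^1_\loc)$ is due to Brze\'zniak, Go{\l}dys, Ondrej\'at and Rana \cite[Theorem 5.7]{BGOR}, see also the thesis \cite{Rana}. Their proof, which is the only one we know of, follows the weak convergence method of Budhiraja and Dupuis \cite{BD}. Besides the results of \cite{BO}, it needs a global theory for the skeleton equation, the weak-to-strong continuity of its solution in the control, and a comparison between the skeleton equation and a stochastic controlled equation.

\par\medskip\noindent
Our aim is to derive the same theorem, under the same hypotheses, from one deterministic statement: \emph{the solution is a continuous function of the path of $W$}. This is usually false for multiplicative noise. It is true here for two reasons.

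First, the integrand $Y(u)$ is continuously differentiable in time. Hence the It\^o integral can be integrated by parts, after which \eqref{SGWE} makes sense with any continuous path $w$ in place of $\sqrt\varepsilon W$.

Second, with $\partial_\pm=\partial_t\pm\partial_x$, the tangent vectors $a_\pm=\partial_\pm u-wY(u)$ satisfy
\begin{equation}\label{key}
\partial_\mp a_\pm=A_u(\partial_+u,\partial_-u)-wY'(u)\partial_\mp u\pm(\partial_xw)Y(u).
\end{equation}
No time derivative of $w$ is left in \eqref{key}. Moreover, the only term quadratic in the derivatives of $u$ is normal to $M$, so it does not affect $|a_\pm|$. The Gronwall Lemma therefore gives a pointwise bound on $a_\pm$. The non-linearity may then be replaced by a smooth compactly supported one, and for such a system existence, uniqueness and continuous dependence follow from Picard iteration.

\par\medskip\noindent
The ingredients are classical, and our contribution is to combine them through \eqref{key}. Integrating a stochastic integral by parts goes back to Paley, Wiener and Zygmund \cite{PWZ}, and removing it by a change of unknown to Doss \cite{Doss} and Sussmann \cite{Sussmann}. The contraction principle is the standard route to the LDP for additive noise, see \cite{FW} and, for wave equations, Martirosyan \cite{Mart}. For a manifold-valued equation with multiplicative noise, namely the Landau--Lifshitz--Gilbert equation, this route was taken by Gussetti and Hocquet \cite{GH} with the help of rough paths. When $w=0$, our bound on $a_\pm$ reduces to the pointwise conservation law of Pohlmeyer \cite{Pohl}. For the global theory of deterministic wave maps in dimension $1+1$ see Gu \cite{Gu} and Keel and Tao \cite{KT}. Brze\'zniak, Jendrej and Rana \cite{BJR} have extended the $L^1$ theory of \cite{KT} to forces that are locally integrable in space-time, a class which does not contain $\dot W$.

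\par\medskip\noindent
No result of \cite{BGOR} or \cite{BO} is used below, nor any well-posedness theorem for wave maps. Apart from textbook analysis and geometry, we rely only on the construction of the Wiener process and of the It\^o integral, Schilder's theorem and the contraction principle.

\par\medskip\noindent
The paper is arranged as follows. Section \ref{sec:notation} fixes the notation. Section \ref{sec:prelim} collects elementary facts about the noise, the manifold and transport equations. In Section \ref{sec:skeleton} we solve the skeleton equation for all continuous controls and prove that the solution map is continuous. The LDP is deduced in Section \ref{sec:LDP}.

\section{Notation}\label{sec:notation}

A time $T>0$ is fixed throughout. The manifold $M\subset\R^n$ is smooth, compact and without boundary.
\begin{itemize}
\item We put $B_r=(-r,r)$. The Fr\'echet space $H^k_\loc=H^k_\loc(\R;\R^m)$ carries the seminorms $\|\cdot\|_{H^k(B_r)}$, and $m$ will be clear from the context.
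\item We write $\|f\|_r=\|f\|_{H^1(B_r)}$. Elements of $H^1_\loc$ are identified with continuous functions, and there is an absolute constant $c$ such that
\begin{equation}\label{sobolev}
\sup_{B_r}|f|\le c\|f\|_r,\qquad r\ge1.
\end{equation}
\item The set of initial data, with the topology of $H^2_\loc\times H^1_\loc$, is
\[
\mathcal H_\loc(M)=\{(u_0,v_0)\in H^2_\loc\times H^1_\loc:\ u_0(x)\in M,\ v_0(x)\in T_{u_0(x)}M\text{ for all }x\in\R\}.
\]
\item A left subscript $0$ indicates paths which vanish at $t=0$. We set
\begin{gather*}
\mathcal X_T=\cC([0,T];H^2_\loc(\R;\R^n))\times\cC([0,T];H^1_\loc(\R;\R^n)),\\
\mathcal W_T={}_0\cC([0,T];H^2_\loc(\R;\R)),\qquad \cZ=\cC([0,T];H^1_\loc).
\end{gather*}
\item The letter $R$ always denotes a number with $R\ge T+1$, and
\[
K_R=\{(t,x):0\le t\le T,\ |x|<R-t\},\qquad \tn{U}_R=\sup_{t\in[0,T]}\|U(t)\|_{R-t}.
\]
Since $K_R\supset[0,T]\times B_{R-T}$, the seminorms $\tn{\cdot}_R$ generate the topology of $\cZ$.
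\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Wiener process}
As in \cite{BGOR}, the spectral measure $\mu$ of $W$ is a symmetric Borel measure on $\R$ such that
\begin{equation}\label{measure}
\int_\R(1+|\xi|^2)^2\,\mu(d\xi)<\infty.
\end{equation}
Let $H_\mu$ be the real Hilbert space of the Fourier transforms $\widehat{\psi\mu}$, where $\psi\in L^2(\R,\mu;\mathbb C)$ and $\psi(-\xi)=\overline{\psi(\xi)}$, with the norm $\|\widehat{\psi\mu}\|_{H_\mu}=\|\psi\|_{L^2(\mu)}$. Then $W$ is a cylindrical Wiener process on $H_\mu$, see \cite{PZ}. That is, $W=\sum_k\beta_ke_k$, where $(e_k)$ is an orthonormal basis of $H_\mu$ and the $\beta_k$ are independent Brownian motions on a stochastic basis $(\Omega,\mathfrak F,(\mathfrak F_t),\mathbb P)$ satisfying the usual conditions.

Let $E$ be the separable Hilbert space of those $f\in H^2_\loc(\R;\R)$ for which
\[
\|f\|_E^2=\sum_{j=0}^2\int_\R|f^{(j)}(x)|^2\,\frac{dx}{1+x^2}<\infty.
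\]
It is continuously embedded in $H^2_\loc$. The following fact is well known.

\begin{Lemma}\label{lem-noise}
The inclusion $H_\mu\hookrightarrow E$ is Hilbert--Schmidt. Hence $W$ is an $E$-valued Wiener process, with paths in ${}_0\cC([0,T];E)\subset\mathcal W_T$.
\end{Lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-noise}}]
Write $e_k=\widehat{\psi_k\mu}$. By the symmetry of $\mu$, the inner products of the $\psi_k$ in $L^2(\R,\mu;\mathbb C)$ are real, so the $\psi_k$ are orthonormal in that space. For $j\le2$ and $x\in\R$, the Bessel inequality gives
\[
\sum_k|e_k^{(j)}(x)|^2=\frac1{2\pi}\sum_k\Big|\int_\R\xi^je^{-ix\xi}\psi_k(\xi)\,\mu(d\xi)\Big|^2\le\frac1{2\pi}\int_\R\xi^{2j}\,\mu(d\xi).
\]
Integrating in $x$ and using \eqref{measure}, we get $\sum_k\|e_k\|_E^2<\infty$.
\end{proof}

\subsection{The non-linear terms}
By the tubular neighbourhood theorem there is $\delta>0$ such that the nearest point projection $\Pi$ onto $M$ is smooth near the compact set
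\[
O=\{q\in\R^n:\dist(q,M)\le\delta\}.
\]
We extend $Y$ and $A$ smoothly to $\R^n$, in such a way that each $A_q$ is a symmetric bilinear map $\R^n\times\R^n\to\R^n$. For instance, one can project both arguments of $A_p$ onto $T_pM$, put $p=\Pi(q)$ and multiply by a cut-off function. Nothing else is required of the extensions.

Set $\rho(q)=q-\Pi(q)$. For $p\in M$, the derivative $\rho'(p)$ is the orthogonal projection onto $(T_pM)^\perp$, and
\begin{equation}\label{gauss}
\rho'(p)Y'(p)\xi=A_p(\xi,Y(p)),\qquad\rho''(p)(\xi,\eta)=-A_p(\xi,\eta),\qquad\xi,\eta\in T_pM.
\end{equation}
Indeed, the first identity holds for every tangent vector field $X$ in place of $Y$, by the definition of the second fundamental form. The second follows from it on differentiating $\rho'(p)X(p)=0$ in the direction $\xi$, with $X$ chosen so that $X(p)=\eta$.

\subsection{Transport equations}
For $U=(u,a_+,a_-)$ with values in $\R^{3n}$ we put
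\[
\mathcal DU=(\partial_tu,\partial_-a_+,\partial_+a_-),\qquad\partial_\pm=\partial_t\pm\partial_x.
\]
The associated group $S_t(f_0,f_+,f_-)=(f_0,f_+(\cdot+t),f_-(\cdot-t))$ is strongly continuous on $H^1_\loc$, and
\begin{equation}\label{speed}
\|S_{t-s}f\|_{R-t}\le\|f\|_{R-s},\qquad0\le s\le t\le T.
\end{equation}
Given a smooth map $G:\R^{3n}\times\R^2\to\R^{3n}$, a datum $U_0\in H^1_\loc$ and an $\R^2$-valued $\zeta\in\cZ$, we consider the problem
\begin{equation}\label{transport}
\mathcal DU=G(U,\zeta),\qquad U(0)=U_0.
\end{equation}
A solution is a function $U\in\cZ\cap\cC^1([0,T];L^2_\loc)$ which satisfies \eqref{transport} in $L^2_\loc$. Differentiation of $S_{-t}U(t)$ shows that $U\in\cZ$ is a solution if and only if
\begin{equation}\label{duhamel}
U(t)=S_tU_0+\int_0^tS_{t-s}G(U(s),\zeta(s))\,ds,\qquad t\in[0,T].
\end{equation}
This is an identity between continuous functions of $(t,x)$. In particular $u$, $a_+$ and $a_-$ are of class $\cC^1$ along their characteristics, which are the lines on which $x$, $x+t$ and $x-t$, respectively, are constant.

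We say that $U\in\cZ$ solves \eqref{transport} \emph{on $K_R$} if \eqref{duhamel} holds at every point of $K_R$. This property involves only the values of $U$ and $G(U,\zeta)$ on $K_R$, because backward characteristics do not leave $K_R$.

\begin{Lemma}\label{lem-picard}
Assume that $G$ is smooth and compactly supported.
\begin{enumerate}
\item[(a)] Problem \eqref{transport} has a solution for every $U_0\in H^1_\loc$ and $\zeta\in\cZ$.
\item[(b)] If $U$ and $\tilde U$ solve \eqref{transport} on $K_R$ with data $(U_0,\zeta)$ and $(\tilde U_0,\tilde\zeta)$, then
\[
\tn{U-\tilde U}_R\le C\big(\|U_0-\tilde U_0\|_R+\tn{\zeta-\tilde\zeta}_R\big),
\]
where $C$ depends only on $G$, $R$, $T$, $\tn U_R$ and $\tn\zeta_R$.
\end{enumerate}
\end{Lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-picard}}]
There is $C=C(G,R)$ such that, for $1\le r\le R$ and $V,\tilde V\in H^1(B_r;\R^{3n+2})$,
\begin{align}
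\|G(V)\|_r&\le C(1+\|V\|_r),\label{growth}\\
\|G(V)-G(\tilde V)\|_r&\le C(1+\|V\|_r)\|V-\tilde V\|_r.\label{lip}
\end{align}
This follows from the boundedness of $G$, $G'$ and $G''$, inequality \eqref{sobolev} and the identity
\[
\partial_x[G(V)-G(\tilde V)]=[G'(V)-G'(\tilde V)]\partial_xV+G'(\tilde V)\partial_x(V-\tilde V).
\]
In the setting of (b), let $d(t)=\|U(t)-\tilde U(t)\|_{R-t}$. By \eqref{speed}, \eqref{duhamel} and \eqref{lip},
\[
d(t)\le\|U_0-\tilde U_0\|_R+C(1+\tn U_R+\tn\zeta_R)\int_0^t\big(d(s)+\tn{\zeta-\tilde\zeta}_R\big)\,ds,
\]
and the Gronwall Lemma gives (b).

For (a), put $U^0(t)=S_tU_0$, and let $U^{k+1}$ be the right hand side of \eqref{duhamel} evaluated at $U^k$. By \eqref{lip}, each $U^k$ belongs to $\cZ$. Fix $R$ and let $y_k(t)=1+\|U^k(t)\|_{R-t}$. By \eqref{speed} and \eqref{growth},
\[
y_0(t)\le y_0(0),\qquad y_{k+1}(t)\le y_0(0)+C_1\int_0^ty_k(s)\,ds,
\]
so $y_k(t)\le y_0(0)e^{C_1t}$ for all $k$. With this bound, \eqref{lip} and induction yield
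\[
\|U^{k+1}(t)-U^k(t)\|_{R-t}\le C_2\frac{(C_2t)^k}{k!},
\]
where $C_1$ and $C_2$ do not depend on $k$. As $R$ is arbitrary, $U^k$ converges in $\cZ$. By \eqref{lip}, the limit satisfies \eqref{duhamel}.
\end{proof}

\section{Skeleton equation with a continuous control}\label{sec:skeleton}

Let $z_0=(u_0,v_0)\in\mathcal H_\loc(M)$. We call $z\in\mathcal X_T$ \emph{admissible} if $z=(u,\partial_tu)$ for an $M$-valued function $u\in\cC^1([0,T];H^1_\loc)$, and $z(0)=z_0$. For such $z$ we put
\[
\Gamma_t(z)=\partial_tu(t)-v_0-\int_0^t\big[\partial_{xx}u+A_u(\partial_tu,\partial_tu)-A_u(\partial_xu,\partial_xu)\big](s)\,ds\in L^2_\loc.
\]
Denote by $\mathbb H={}_0H^{1,2}(0,T;H_\mu)$ the space of paths $h=\int_0^\cdot\dot h(s)\,ds$ with $\dot h\in L^2(0,T;H_\mu)$. A solution of the \emph{skeleton equation} with control $h\in\mathbb H$ is an admissible $z$ such that
\begin{equation}\label{skeleton}
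\Gamma_t(z)=\int_0^tY(u(s))\dot h(s)\,ds,\qquad t\in[0,T].
\end{equation}
By Lemma \ref{lem-noise}, $h$ is an absolutely continuous $E$-valued function. An integration by parts shows that \eqref{skeleton} is equivalent to the case $w=h$ of the equation
\begin{equation}\label{pathwise}
\Gamma_t(z)=w(t)Y(u(t))-\int_0^tw(s)Y'(u(s))\partial_tu(s)\,ds,\qquad t\in[0,T],
\end{equation}
which is meaningful for every $w\in\mathcal W_T$.

\begin{Theorem}\label{thm-path}
For every $z_0\in\mathcal H_\loc(M)$ and $w\in\mathcal W_T$, equation \eqref{pathwise} has exactly one admissible solution $z=J(z_0,w)$. The map $J:\mathcal H_\loc(M)\times\mathcal W_T\to\mathcal X_T$ is continuous.
\end{Theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-path}}]
We first write \eqref{key} in the form \eqref{transport}. For $U=(u,a_+,a_-)\in\R^{3n}$ and $\zeta=(\zeta_0,\zeta_1)\in\R^2$, put $b_\pm=a_\pm+\zeta_0Y(u)$ and define $F=(F_0,F_+,F_-)$ by
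\[
F_0(U,\zeta)=\tfrac12(b_++b_-),\qquad F_\pm(U,\zeta)=A_u(b_+,b_-)-\zeta_0Y'(u)b_\mp\pm\zeta_1Y(u).
\]
The problem to be solved is
\begin{equation}\label{system}
\mathcal DU=F(U,\zeta),\qquad U(0)=U_0:=(u_0,\,v_0+\partial_xu_0,\,v_0-\partial_xu_0),\qquad\zeta:=(w,\partial_xw).
\end{equation}
Note that $U_0\in H^1_\loc$ and $\zeta\in\cZ$. Set $v=\frac12(a_++a_-)$ and $\sigma=\frac12(a_+-a_-)$. Taking the difference and the sum of the equations for $a_\pm$, and using the symmetry of $A$, we see that $\mathcal DU=F(U,\zeta)$ is equivalent to
\begin{align}
\partial_tu&=v+wY(u),\label{eq-u}\\
\partial_t\sigma&=\partial_xv+(\partial_xw)Y(u)+wY'(u)\sigma,\label{eq-sigma}\\
\partial_tv&=\partial_x\sigma+A_u(\partial_tu,\partial_tu)-A_u(\sigma,\sigma)-wY'(u)\partial_tu.\label{eq-v}
\end{align}

\begin{Lemma}\label{lem-equiv}
If $(u,\partial_tu)$ is an admissible solution of \eqref{pathwise} and $a_\pm=\partial_\pm u-wY(u)$, then $U=(u,a_+,a_-)$ solves \eqref{system}. Conversely, if $U$ solves \eqref{system}, $u$ is $M$-valued and $\sigma=\partial_xu$, then $(u,\partial_tu)$ is an admissible solution of \eqref{pathwise}.
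\end{Lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-equiv}}]
In the first case $U\in\cZ$, $U(0)=U_0$, $\sigma=\partial_xu$, and \eqref{eq-u} holds by definition. Equation \eqref{eq-sigma} is the $x$-derivative of \eqref{eq-u}, and \eqref{pathwise} is the integral form of \eqref{eq-v}. In the second case $u$, $\partial_xu=\sigma$ and $\partial_tu=v+wY(u)$ all belong to $\cZ$, and $w(0)=0$. Thus $(u,\partial_tu)$ is admissible, and integration of \eqref{eq-v} gives \eqref{pathwise}.
\end{proof}

For $N>0$, fix a smooth compactly supported function $\chi_N$ on $\R^{3n}\times\R^2$ which equals $1$ when $|U|\le N$ and $|\zeta|\le N$. The main point of the proof is that, on a given set $K_R$, a sufficiently high cut-off is never reached.

\begin{Lemma}\label{lem-apriori}
For every $\Lambda>0$ there is $N>\Lambda$, depending only on $\Lambda$, $T$, $M$ and $Y$, with the following property. Suppose that $|U_0|\le\Lambda$ on $B_R$ and $|\zeta|\le\Lambda$ on $K_R$, and let $U$ be the solution of \eqref{transport} with $G=\chi_NF$. Then
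\[
\sigma=\partial_xu,\qquad u\in M,\qquad|U|\le N\qquad\text{on }K_R.
\]
In particular, $U$ solves \eqref{system} on $K_R$.
\end{Lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-apriori}}]
Put
\[
\kappa=\Lambda\max_M(|Y|+|Y'|),\qquad C_0=2(\kappa+\kappa^2),\qquad N=1+\max_{p\in M}|p|+(1+2\Lambda^2)^{1/2}e^{C_0T}.
\]
Let $\tau$ be the largest time in $[0,T]$ such that
\[
|U|\le N\quad\text{and}\quad u\in O\qquad\text{on }K:=K_R\cap\{t\le\tau\}.
\]
It exists because $U$ is continuous and both conditions hold at $t=0$. On $K$ the cut-off equals $1$, so $\mathcal DU=F(U,\zeta)$ and \eqref{eq-u}--\eqref{eq-v} hold there.

\smallskip
\emph{Step 1: $\sigma=\partial_xu$ on $K$.} Since $\partial_tu\in\cZ$, the function $\theta=\partial_xu-\sigma$ belongs to $\cC^1([0,T];L^2_\loc)$, and $\theta(0)=0$. Subtracting \eqref{eq-sigma} from the $x$-derivative of \eqref{eq-u}, we get
\[
\partial_t\theta=wY'(u)\theta\qquad\text{on }K.
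\]
For each $t\le\tau$, the Gronwall Lemma in $L^2(B_{R-t})$ on the interval $[0,t]$ gives $\theta(t)=0$ on $B_{R-t}$. Consequently $u$ is of class $\cC^1$ in the interior of $K$, and $\partial_\pm u=b_\pm$ there.

\smallskip
\emph{Step 2: $u\in M$ and $a_\pm\in T_uM$ on $K$.} We have to show that $\nu_0=\rho(u)$ and $\nu_\pm=\rho'(u)a_\pm$ vanish on $K$. They do so at $t=0$. By Step 1 and the chain rule along the characteristics, $\nu=(\nu_0,\nu_+,\nu_-)$ satisfies $\mathcal D\nu=\Psi(U,\zeta)$, where
\[
\Psi_0=\rho'(u)F_0,\qquad\Psi_\pm=\rho'(u)F_\pm+\rho''(u)(b_\mp,a_\pm).
\]
The smooth function $\Psi$ vanishes whenever $u\in M$ and $a_+,a_-\in T_uM$. Indeed, $Y(u)$ and $b_\pm$ are then tangent vectors, so $\Psi_0=0$ and, by \eqref{gauss},
\[
\Psi_\pm=A_u(b_\mp,b_\pm)-A_u(b_\mp,\zeta_0Y(u))-A_u(b_\mp,a_\pm)=0.
\]
At any point of $K$, let $p=\Pi(u)$ and $\bar U=(p,\,a_+-\rho'(p)a_+,\,a_--\rho'(p)a_-)$, so that $\Psi(\bar U,\zeta)=0$. The segment from $U$ to $\bar U$ lies in the compact set $O\times\{|a_+|\le N\}\times\{|a_-|\le N\}$, and
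\[
|u-p|=|\nu_0|,\qquad|\rho'(p)a_\pm|\le|\nu_\pm|+N|\nu_0|\max_O|\rho''|.
\]
By the mean value inequality, $|\Psi(U,\zeta)|\le C|\nu|$ on $K$ for some constant $C$. Integrating each component of $\nu$ along its characteristic, we find that $e(t)=\sup_{B_{R-t}}|\nu(t)|$ satisfies $e(t)\le3C\int_0^te(s)\,ds$ for $t\le\tau$. Hence $e=0$.

\smallskip
\emph{Step 3: $|U|\le N-1$ on $K$.} By Step 2, the vector $A_u(b_+,b_-)$ is normal to $M$ and therefore orthogonal to $a_\pm$. Thus
\begin{align*}
\partial_\mp|a_\pm|^2&=2\big\langle a_\pm,\,\pm(\partial_xw)Y(u)-wY'(u)\big(a_\mp+wY(u)\big)\big\rangle\\
&\le2|a_\pm|\big(\kappa+\kappa|a_\mp|+\kappa^2\big)\le C_0\big(1+|a_+|^2+|a_-|^2\big).
\end{align*}
Let $m(t)=1+\sup_{B_{R-t}}|a_+(t)|^2+\sup_{B_{R-t}}|a_-(t)|^2$. Integration along the characteristics gives
\[
m(t)\le1+2\Lambda^2+2C_0\int_0^tm(s)\,ds,\qquad t\le\tau.
\]
Hence $m(t)\le(1+2\Lambda^2)e^{2C_0T}$, and $|U|\le|u|+m^{1/2}\le N-1$ on $K$.

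\smallskip
We have shown that $u\in M$ and $|U|\le N-1$ on $K$. As $U$ is uniformly continuous on $K_R$, the inequality $\tau<T$ would contradict the maximality of $\tau$. Therefore $K=K_R$.
\end{proof}

We now complete the proof of Theorem \ref{thm-path}.

\smallskip
\emph{Uniqueness.} Two solutions of \eqref{system} on $K_R$ are bounded there, and so is $\zeta$. For large $N$, both of them solve \eqref{transport} on $K_R$ with $G=\chi_NF$. By Lemma \ref{lem-picard}(b) they coincide on $K_R$. In view of Lemma \ref{lem-equiv}, equation \eqref{pathwise} has at most one admissible solution.

\smallskip
\emph{Existence.} For each $R$, Lemmata \ref{lem-picard}(a) and \ref{lem-apriori} provide a solution of \eqref{system} on $K_R$, with $u\in M$ and $\sigma=\partial_xu$ there. By the previous paragraph, the solutions corresponding to $R<R'$ agree on $K_R$. Together they define a solution $U\in\cZ$ of \eqref{system}, to which the second part of Lemma \ref{lem-equiv} applies.

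\smallskip
\emph{Continuity.} Let $(z_0^k,w^k)\to(z_0,w)$, let $U_0^k$, $\zeta^k$ and $U^k$ be the corresponding objects in \eqref{system}, and fix $R$. Then
\[
\|U_0^k-U_0\|_R+\tn{\zeta^k-\zeta}_R\to0.
\]
By \eqref{sobolev}, a single $\Lambda$ in Lemma \ref{lem-apriori} serves for all these data. Hence, with one and the same $G=\chi_NF$, we have $F(U^k,\zeta^k)=G(U^k,\zeta^k)$ and $F(U,\zeta)=G(U,\zeta)$ on $K_R$. Lemma \ref{lem-picard}(b) gives $\tn{U^k-U}_R\to0$. In particular $u^k\to u$ and $\partial_xu^k=\sigma^k\to\partial_xu$ in this seminorm. By \eqref{lip}, also $\partial_tu^k=F_0(U^k,\zeta^k)\to\partial_tu$. Since $R$ is arbitrary, $J(z_0^k,w^k)\to J(z_0,w)$ in $\mathcal X_T$.
\end{proof}

\section{Large deviation principle}\label{sec:LDP}

We begin with the definition and the two general results that we need.

\begin{Definition}
Let $\mathcal E$ be a Polish space. A family $(X^\varepsilon)_{\varepsilon\in(0,1]}$ of $\mathcal E$-valued random variables satisfies the LDP with good rate function $I:\mathcal E\to[0,\infty]$ if the set $\{I\le a\}$ is compact for each $a<\infty$ and, for every Borel set $B\subset\mathcal E$,
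\[
-\inf_{B^\circ}I\le\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P[X^\varepsilon\in B]\le\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P[X^\varepsilon\in B]\le-\inf_{\overline B}I.
\]
Here and below $\inf\emptyset=\infty$.
\end{Definition}

\begin{Theorem}[Schilder's theorem, {\cite[Theorem 3.4.12]{DS}}]\label{thm-schilder}
Let $X$ be a centred Gaussian random variable in a separable Banach space, with Cameron--Martin space $H$. Then $(\sqrt\varepsilon X)$ satisfies the LDP with the good rate function equal to $\frac12\|\cdot\|_H^2$ on $H$ and to $\infty$ elsewhere.
\end{Theorem}

\begin{Theorem}[Contraction principle, {\cite[Theorem 4.2.1]{DZ}}]\label{thm-contraction}
Let $\Phi:\mathcal E\to\mathcal E'$ be a continuous map between Polish spaces. If $(X^\varepsilon)$ satisfies the LDP on $\mathcal E$ with good rate function $I$, then $(\Phi(X^\varepsilon))$ satisfies the LDP on $\mathcal E'$ with the good rate function $z\mapsto\inf\{I(x):\Phi(x)=z\}$.
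\end{Theorem}

\subsection{Main result}
A solution of \eqref{SGWE} with initial datum $z_0$ is an adapted process $z^\varepsilon=(u^\varepsilon,\partial_tu^\varepsilon)$ whose paths are almost surely admissible and which satisfies, for all $t\in[0,T]$ and all $R$,
\begin{equation}\label{ito}
\Gamma_t(z^\varepsilon)=\sqrt\varepsilon\int_0^tY(u^\varepsilon(s))\,dW(s)\qquad\text{in }L^2(B_R),\quad\mathbb P\text{-a.s.}
\end{equation}
This is the notion of strong solution used in \cite{BO,BGOR}.

\begin{Theorem}\label{thm-LDP}
Let $Y$ be a smooth vector field on $M$, let $\mu$ satisfy \eqref{measure}, and let $z_0\in\mathcal H_\loc(M)$. Then equation \eqref{SGWE} has a solution $z^\varepsilon$, unique up to indistinguishability, for each $\varepsilon\in(0,1]$, and the skeleton equation \eqref{skeleton} has a unique solution $z_h$ for each $h\in\mathbb H$. The family $(z^\varepsilon)$ satisfies the LDP on $\mathcal X_T$ with the good rate function
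\begin{equation}\label{rate}
\mathcal I(z)=\inf\Big\{\frac12\int_0^T\|\dot h(s)\|_{H_\mu}^2\,ds:\ h\in\mathbb H,\ z_h=z\Big\}.
\end{equation}
\end{Theorem}

\subsection{Proof of the main result}
The only piece of stochastic calculus we need is the following.

\begin{Lemma}\label{lem-parts}
Let $(u,\partial_tu)$ be an adapted process with almost surely admissible paths. Then, almost surely, for all $t\in[0,T]$,
\[
\int_0^tY(u(s))\,dW(s)=W(t)Y(u(t))-\int_0^tW(s)Y'(u(s))\partial_tu(s)\,ds\qquad\text{in }L^2_\loc.
\]
\end{Lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-parts}}]
Fix $R$ and $t$. The process $g=Y(u)$ is adapted, its paths lie in $\cC^1([0,T];L^2(B_R))$, and $\partial_tg=Y'(u)\partial_tu$. By \eqref{sobolev}, multiplication is a bounded bilinear map $L^2(B_R)\times E\to L^2(B_R)$. In view of Lemma \ref{lem-noise}, multiplication by $g$ is thus a continuous adapted process of Hilbert--Schmidt operators from $H_\mu$ to $L^2(B_R)$. Its It\^o integral is therefore the limit in probability of the left-point Riemann sums. For $t_i=it/k$, summation by parts gives
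\[
\sum_{i=0}^{k-1}g(t_i)\big(W(t_{i+1})-W(t_i)\big)=W(t)g(t)-\sum_{i=0}^{k-1}\int_{t_i}^{t_{i+1}}W(t_{i+1})\,\partial_tg(s)\,ds.
\]
As $k\to\infty$, the last sum converges almost surely to $\int_0^tW(s)\partial_tg(s)\,ds$, because $W$ is continuous in $E$. This proves the identity for fixed $t$ and $R$. Both sides are continuous in $t$, and countably many values of $R$ suffice.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-LDP}}]
Let $\Phi(w)=J(z_0,w)$. By Theorem \ref{thm-path}, the map
\[
\Phi:{}_0\cC([0,T];E)\to\mathcal X_T
\]
is continuous, and for $h\in\mathbb H$ the unique solution of \eqref{skeleton} is $z_h=\Phi(h)$.

The uniqueness part of Theorem \ref{thm-path}, with $t$ in place of $T$, shows that $\Phi(w)(t)=\Phi(w(\cdot\wedge t))(t)$. Hence the process $\Phi(\sqrt\varepsilon W)$ is adapted. By Lemma \ref{lem-parts} and continuity in $t$, an adapted process with admissible paths satisfies \eqref{ito} if and only if it almost surely satisfies \eqref{pathwise} with $w=\sqrt\varepsilon W$. Therefore \eqref{SGWE} has exactly one solution, namely
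\[
z^\varepsilon=\Phi(\sqrt\varepsilon W).
\]
Finally, $W$ is a centred Gaussian random variable in the separable Banach space ${}_0\cC([0,T];E)$. Its Cameron--Martin space is $\mathbb H$, with the norm $\|\dot h\|_{L^2(0,T;H_\mu)}$. Theorems \ref{thm-schilder} and \ref{thm-contraction} now give the LDP for $(z^\varepsilon)$ with the good rate function \eqref{rate}.
\end{proof}

\begin{Remark}
The rate function \eqref{rate} depends on $z_0$, which is why $z_0$ is deterministic in Theorem \ref{thm-LDP}. If $z_0$ is an $\mathfrak F_0$-measurable random variable in $\mathcal H_\loc(M)$, the same proof shows that the unique solution is $J(z_0,\sqrt\varepsilon W)$. As $W$ is independent of $\mathfrak F_0$, the LDP then holds for the conditional laws given $\mathfrak F_0$, with the rate function corresponding to $z_0(\omega)$.
\end{Remark}

\begin{Remark}
Spatial homogeneity was used only in Lemma \ref{lem-noise}. The proof applies to any Wiener process with values in a separable Hilbert space continuously embedded in $H^2_\loc$. On the other hand, it is essential that $Y$ depends on $u$ alone. The same assumption is made for the LDP in \cite[Section 5]{BGOR}. The existence theorems of \cite{BO} and \cite[Section 4]{BGOR} also allow $Y$ to depend on $\partial_tu$ and $\partial_xu$, and we do not reprove them in that generality.
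\end{Remark}

\end{document}
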